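\documentclass[letterpaper,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\Cg}{\mathsf{C}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\Yt}{\tilde{Y}}
\newcommand{\Zt}{\tilde{Z}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\Rcs}{R_\mathrm{CS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\tfrac12}

\title{Hardness of Approximating the Capacity\\ of the Gaussian Two-Hop Relay Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multicast capacity of the Gaussian two-hop relay network with $N$ relays is known within $O(\log N)$ bits, by a formula of Li and Kim that can be evaluated in linear time. It is shown that this order of accuracy is the best possible for any efficient method. Under the learning with errors assumption with subexponential modulus, every polynomial-time algorithm errs by $\Omega(\log N)$ bits, already with two destinations. The error is at least $(1/12-o(1))\log N$ if the assumption holds for all exponents below one. Hence no efficiently computable formula, upper bound, or achievable rate comes within a constant gap of the capacity. It is also shown, without any assumption, that an arbitrarily small relative change in the channel gains can move the capacity by $(1/2)\log N-O(\log\log N)$ bits. As a consequence, the least error of any approximation that is stable under such changes is asymptotically $(1/4)\log N$. Both results rest on a new upper bound, valid for all codes, that depends on the additive structure of the channel gains.
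\end{abstract}

\section{Introduction}

Suppose that a source is to deliver one message to $L$ destinations, which it can reach only through a layer of $N$ relays. The first hop is a Gaussian broadcast channel, and the second is a Gaussian multiple access channel to each destination. Every node has a single antenna. This is the Gaussian two-hop relay network. With $L=1$ it is the diamond network of Schein and Gallager \cite{SG}. Its capacity is unknown for $N\ge2$, and research has therefore concentrated on approximations that hold for all channel gains.

Quantize--map--forward \cite{ADT} and noisy network coding \cite{NNC} come within $O(N)$ bits of the cutset bound. Chern and \"Ozg\"ur \cite{CO} reduced the gap to $O(\log N)$. Li and Kim \cite{LK} reduced it to $(1/2)\log N$ for every $L$, using partial decode--forward with degraded message sets. They also addressed computation. Improving on the polynomial-time approximation of Parvaresh and Etkin \cite{PE}, they gave upper and lower bounds that differ by at most $\log N$ and take $O(LN)$ operations to evaluate. For the symmetric diamond network, Niesen and Diggavi \cite{ND} obtained a gap of $1.8$ bits for all $N$. This raises the question of whether the capacity of every two-hop network can be approximated within a constant, or at least within $o(\log N)$ bits.

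On the converse side, Wu and \"Ozg\"ur \cite{WO}, building on Courtade and \"Ozg\"ur \cite{CtO}, showed that the cutset bound can be loose by $\Omega(N)$ bits in networks of general topology. Sharper converses for small networks have followed \cite{LO,GLL}. Such results show that one particular bound is inadequate, and leave open the possibility that a better bound would close the gap. Hardness and undecidability results for network capacity, such as \cite{LS,Li}, concern wired networks with several independent messages. For a single multicast message, the capacity of a wired network is simply its minimum cut \cite{ACLY}.

In this paper, we show that the logarithmic gap is a property of the capacity itself, and that no efficiently computable bound removes it. Our main result (Theorem~\ref{thm:main}) assumes the hardness of learning with errors (LWE) \cite{Regev} in dimension $r$ with modulus about $2^{r^\alpha}$, for some $\alpha\in(0,1)$. It states that no polynomial-time algorithm approximates the capacity within $c\log N$ bits for any
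\[
c<\frac{\alpha}{4(1+2\alpha)},
\]
even when $L=2$. Under this assumption, the linear-time approximation of Li and Kim is therefore optimal up to a constant factor among all efficient algorithms.

A second result (Theorem~\ref{thm:stable}) needs no assumption. We exhibit two networks whose gains agree to any prescribed relative precision and whose capacities differ by $(1/2)\log N-O(\log\log N)$ bits. Among approximations that are stable under small changes of the gains, the one derived from the cutset bound and \cite{LK} is thus asymptotically optimal, including its constant. Sensitivity to the arithmetic of the gains is familiar from the interference channel \cite{EO}. Here it appears with a single message.

The mechanism is as follows. Many weak relays together learn $(1/2)\log N$ more bits than any one of them does. To pass these bits on, they must also forward part of their receiver noise. If relay $j$ sends one bit $x_j$, a destination with gains $\gamma_j$ receives the subset sum $\sum_j\gamma_jx_j$. The entropy of this sum is interference for the rest of the message. It is small when the $\gamma_j$ have additive structure, and LWE can hide such structure. The main step is a converse showing that, when the structure is spoiled in a specific way, no code of any block length recovers the loss.

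Several ingredients are borrowed. Combining the observations of many relays over the air goes back to \cite{GV,NG}. Reverse hypercontractivity was brought to converse proofs in \cite{LHV} and to relay channels in \cite{LO}. Indistinguishable lossy and injective linear maps from LWE are due to Peikert and Waters \cite{PW}, and our hard instances are a version of their construction over the integers.

We begin with the mathematical tools in Section~\ref{sec:prelim}. Section~\ref{sec:model} defines the capacity and recalls the known bounds. Section~\ref{sec:family} introduces a family of two-destination networks, whose capacity is bounded from below in Section~\ref{sec:scheme} and from above in Section~\ref{sec:converse}. Sections~\ref{sec:stable} and~\ref{sec:hard} derive the two theorems.

Our notation follows \cite{EK}. Logarithms are to base $2$, $[i:k]=\{i,\ldots,k\}$, and $\Cg(x)=(1/2)\log(1+x)$. The indicator vector of a set $\Jc$ is $\one_\Jc$.

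\section{Mathematical Preliminaries}
\label{sec:prelim}

Let $N\ge2$ and $\Wc=[2:N]$. A vector $\gamma\in\mathbb{R}^\Wc$ is called \emph{$(\rho,\beta)$-aligned}, for an integer $\rho\ge1$, if
\begin{equation}
\gamma=\sum_{i=1}^{\rho}\theta_i\one_{\Jc_i}
\label{eq:aligned}
\end{equation}
for some sets $\Jc_i\subseteq\Wc$ and real numbers $|\theta_i|\le\beta$. A vector $\mu\in\mathbb{R}^\Wc$ is called \emph{staggered} if $\mu_2\ge N$ and $\mu_{j+1}\ge N\mu_j$ for $j\in[2:N-1]$.

\begin{example}
The constant vector $\beta\one_\Wc$ is $(1,\beta)$-aligned. The vector with entries $\mu_j=N^{j-1}$ is staggered.
\end{example}

\begin{example}
\label{ex:binary}
Let $K$ be a positive integer. An integer vector with entries in $[-K:K]$ is $(2\lceil\log(K+1)\rceil,K)$-aligned. To see this, expand its positive and negative parts in binary.
\end{example}

The converse uses the following case of Gaussian reverse hypercontractivity, in which the norm on the larger side has order zero.

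\begin{lemma}[Borell \cite{Borell}]
\label{lem:borell}
Let $Z,Z'$ be independent standard Gaussian vectors in $\mathbb{R}^n$, let $t>1$, and put $p=1-1/t$. For a bounded measurable $f:\mathbb{R}^n\to(0,\infty)$, let $\bar f(z)=\E f(z/\sqrt t+\sqrt p\,Z')$. Then
\[
\E\log\bar f(Z)\ge\frac1p\log\E\bigl[f(Z)^p\bigr].
\]
\end{lemma}

Our computational assumption is the following. Fix $\alpha\in(0,1)$. For each dimension $r$, put $\ell=\lceil r^\alpha\rceil$ and $q=2^\ell$. Let $\chi$ be the law of a Gaussian variable with mean zero and standard deviation $2\sqrt r$, rounded to the nearest integer and conditioned to lie in $[-r:r]$.

\medskip
\noindent\emph{Assumption $\mathrm{LWE}(\alpha)$.} Let $s,a_1,a_2,\ldots$ be uniform in $\mathbb{Z}_q^r$ and let $e_1,e_2,\ldots\sim\chi$, all independent. No probabilistic polynomial-time algorithm distinguishes polynomially many pairs $(a_j,\langle a_j,s\rangle+e_j\bmod q)$ from uniformly random pairs with nonnegligible advantage.
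\medskip

This is decisional LWE with subexponential modulus, a standard assumption in cryptography. It is supported by quantum reductions from worst-case lattice problems with approximation factor $2^{r^\alpha}\mathrm{poly}(r)$ \cite{Regev,PRS}. Of $\chi$ we use only that it can be sampled efficiently and is supported on $[-r:r]$.

\section{Formal Definition of Capacity}
\label{sec:model}

The relays and the destinations observe
\begin{align*}
Y_j&=g_jX+Z_j, && j\in[1:N],\\
\Yt_d&=\sum_{j=1}^N\gt_{dj}\Xt_j+\Zt_d, && d\in[1:L].
\end{align*}
Here $X$ and $\Xt_j$ are the inputs of the source and of relay $j$. The noise variables are $\mathrm{N}(0,1)$ and independent across nodes and time. The gains are real and known to all nodes. Each node has expected average power at most $1$.

In a $(2^{nR},n)$ code, the source maps a uniform message in $[1:2^{nR}]$ to $n$ input symbols. Each relay chooses each symbol as a function of its own past observations, and each destination estimates the message from its $n$ outputs. The capacity $C$ is the supremum of the rates $R$ for which the probability that some destination errs can be made to vanish as $n\to\infty$.

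The cutset bound \cite{EK} is attained by Gaussian inputs and equals
\begin{equation}
\Rcs=\max_K\min_{d,\Jc}\biggl[\Cg\Bigl(\sum_{j\notin\Jc}g_j^2\Bigr)+\Cg\bigl(\sigma_K^2(\gt_{d\Jc})\bigr)\biggr].
\label{eq:cutset}
\end{equation}
The maximum is over covariance matrices $K$ with diagonal entries at most $1$, and the minimum is over $d\in[1:L]$ and $\Jc\subseteq[1:N]$. We write $\gt_{d\Jc}=(\gt_{dj}:j\in\Jc)$. For $v\in\mathbb{R}^\Jc$, the quantity $\sigma_K^2(v)$ is the minimum of $u^TKu$ over all $u\in\mathbb{R}^N$ that agree with $v$ on $\Jc$. It is the conditional variance of $\sum_{j\in\Jc}v_j\Xt_j$ given the other inputs.

Our benchmark is the following result.

\begin{proposition}[Li and Kim {\cite[Th.~1, Prop.~2]{LK}}]
\label{prop:lk}
For all gains and all $L$,
\[
\Rcs-\half\log N\le C\le\Rcs .
\]
Moreover, an upper and a lower bound on $C$ that differ by at most $\log N$ can be computed in $O(LN)$ operations once the relays are sorted by $|g_j|$.
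\end{proposition}

The midpoints of these two pairs of bounds estimate $C$ with errors at most $(1/4)\log N$ and $(1/2)\log N$, respectively.

\section{A Family of Two-Destination Networks}
\label{sec:family}

Let $\beta\ge1$, $\kappa\ge1$, and $\gamma\in[-2\beta,2\beta]^\Wc$. The network $\Nc(\beta,\kappa,\gamma)$ has $L=2$ and the following gains.
\begin{center}
\begin{tabular}{l|cc}
 & relay $1$ & relay $j\in\Wc$\\ \hline
from the source, $g_j$ & $2N\beta$ & $2$\\
to destination 1, $\gt_{1j}$ & $\beta$ & $\beta$\\
to destination 2, $\gt_{2j}$ & $\kappa\beta$ & $\gamma_j$
\end{tabular}
\end{center}

We call relay $1$ \emph{strong} and the relays in $\Wc$ \emph{weak}. The strong relay can decode the whole message, but its link to destination~1 carries only about $\log\beta$ bits. Any rate beyond this must come through the weak relays. Destination~2 has about $\log\kappa$ spare bits on its link from the strong relay, and the noise forwarded by the weak relays has to fit in that margin. The next two sections show that whether it fits depends on the alignment of $\gamma$.

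\section{A Coding Scheme for Aligned Gains}
\label{sec:scheme}

Let $X\sim\mathrm{N}(0,1/4)$, and let $U$ be uniform on $[-1/2,1/2]$ and independent of $X$. For each message, draw a pair of codewords $(X^n,U^n)$ i.i.d.\ from this law. Transmission proceeds in blocks, with the relays one block behind the source. The source sends $X^n$. The strong relay decodes the message and sends $U^n$. Weak relay $j$ replaces each received symbol by the bit $x_j$, equal to $1$ if $Y_j>0$ and to $0$ otherwise, and sends that bit. A source codeword violates the power constraint with vanishing probability. In that event the source sends zeros and an error is counted.

When the strong relay decodes correctly, each destination sees a memoryless channel with input $(X,U)$. By the random coding theorem, the scheme achieves every rate below
\begin{equation}
\min\bigl\{I(X;Y_1),\ I(X,U;\Yt_1),\ I(X,U;\Yt_2)\bigr\}.
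\label{eq:rate}
\end{equation}
The first term is $\Cg(N^2\beta^2)\ge\log(N\beta)$.

For the second term, let $T=\sum_{j\in\Wc}x_j$, so that $\Yt_1=\beta(U+T)+\Zt_1$. Given $X$, the count $T$ is binomial with success probability $\Phi(2X)$, where $\Phi$ is the standard Gaussian distribution function. This probability is uniform on $(0,1)$, and hence $T$ is uniform on $[0:N-1]$. It follows that $U+T$ is uniform on an interval of length $N$, and
\[
h(\Yt_1)\ge h(\beta(U+T))=\log(N\beta).
\]
An integer random variable of variance $v$ has entropy at most $\half\log(2\pi e(v+1/12))$. The conditional variance of $T$ is at most $(N-1)/4$, so
\begin{align*}
h(\Yt_1\mid X,U)&\le H(T\mid X)+h(\Zt_1)\\
&\le\half\log\frac{2\pi eN}{4}+\half\log(2\pi e).
\end{align*}
Therefore
\begin{equation}
I(X,U;\Yt_1)\ge\log\beta+\half\log N-\log(\pi e),
\label{eq:dest1}
\end{equation}
where $\log(\pi e)<3.1$.

For the third term, suppose that $\gamma$ is $(\rho,\beta)$-aligned. By \eqref{eq:aligned}, the sum $\sum_j\gamma_jx_j$ is a function of the $\rho$ counts $\sum_{j\in\Jc_i}x_j$. Its entropy is thus at most $\rho\log N$. Since $h(\Yt_2)\ge h(\kappa\beta U)=\log(\kappa\beta)$, we have
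\[
I(X,U;\Yt_2)\ge\log(\kappa\beta)-\rho\log N-\half\log(2\pi e).
\]
If $\kappa\ge N^{\rho+1}$, this exceeds the right side of \eqref{eq:dest1}. If instead $\kappa=1$ and $\gamma=\beta\one_\Wc$, the two destinations have the same gains and \eqref{eq:dest1} applies to both. Substituting in \eqref{eq:rate} gives the lower bound.

\begin{proposition}
\label{prop:lower}
Suppose that $\gamma$ is $(\rho,\beta)$-aligned and $\kappa\ge N^{\rho+1}$, or that $\gamma=\beta\one_\Wc$ and $\kappa=1$. Then the capacity of $\Nc(\beta,\kappa,\gamma)$ satisfies
\[
C\ge\log\beta+\half\log N-3.1 .
\]
\end{proposition}

\section{An Upper Bound for Staggered Gains}
\label{sec:converse}

We now show that adding a staggered vector to an aligned one destroys most of the term $(1/2)\log N$, whatever code is used.

Fix a sequence of codes of rate $R$ for $\Nc(\beta,\kappa,\gamma)$ with vanishing error probability. In this section $X$, $Y_j$, $\Xt_j$, and $\Yt_d$ denote the full vectors of length $n$. Each $\Xt_j$ is a function of $Y_j$, so $\Xt_1,\ldots,\Xt_N$ are conditionally independent given $X$. By Fano's inequality, there are rates $R_n\to R$ such that
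\begin{equation}
nR_n\le I(X;\Yt_d),\qquad d=1,2.
\label{eq:fano}
\end{equation}
The symbols $Z$, $Z'$, and $Z'_j$ denote auxiliary standard Gaussian vectors, independent of everything else.

\subsection{Forwarded Noise}

For a linear combination $V$ of the relay inputs, define its \emph{leakage} by
\[
\Lambda(V)=\frac1nI(V;V+Z\mid X)=\frac1n\bigl[h(V+Z\mid X)-h(Z)\bigr].
\]
It measures how much relay noise is visible in $V$ at unit resolution. Clearly $\Lambda(-V)=\Lambda(V)$, and
\begin{equation}
0\le\Lambda(V)\le\Cg\bigl(\E\|V\|^2/n\bigr).
\label{eq:power}
\end{equation}
We need three more properties. The last is a form of the submodularity of the entropy of independent sums \cite{Madiman}.

\begin{lemma}
\label{lem:calc}
Let $0<c\le c'$.
\begin{enumerate}
\item $0\le\Lambda(c'V)-\Lambda(cV)\le\log(c'/c)$.
\item For arbitrarily dependent $V_1,\ldots,V_k$,
\[
\Lambda(V_1+\cdots+V_k)\le\sum_{i=1}^k\Lambda(V_i)+\half\log k .
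\]
\item If $V$ and $V'$ are conditionally independent given $X$ and $W=V+V'$, then $\Lambda(V)\le\Lambda(W)$ and
\[
\Lambda(c'V)-\Lambda(cV)\le\Lambda(c'W)-\Lambda(cW).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $c<c'$. Let $G$ be an independent Gaussian vector with variance $1/c^2-1/c'^2$ per coordinate, so that $Z/c'+G$ has the law of $Z/c$. From $n\Lambda(cV)=h(V+Z/c\mid X)-h(Z/c)$ we get
\begin{multline}
\Lambda(c'V)-\Lambda(cV)\\
=\log\frac{c'}{c}-\frac1nI(G;V+Z/c'+G\mid X).
\label{eq:incr}
\end{multline}
The mutual information lies between $0$ and $I(G;Z/c'+G)=n\log(c'/c)$, which proves part~1.

In part~3, adding the conditionally independent vector $V'$ cannot decrease $h(V+Z\mid X)$. By data processing, it also cannot increase the mutual information in \eqref{eq:incr}. This gives both claims.

For part~2, pass $V_1,\ldots,V_k$ through separate channels with outputs $V_i+Z_i'$. Given $X$, the mutual information between all inputs and all outputs is at most $n\sum_i\Lambda(V_i)$. The sum of the outputs, divided by $\sqrt k$, equals $\sum_iV_i/\sqrt k$ plus standard Gaussian noise. Hence $\Lambda(\sum_iV_i/\sqrt k)\le\sum_i\Lambda(V_i)$, and part~1 completes the proof.
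\end{proof}

The weak relays contribute
\[
V_1=\beta\sum_{j\in\Wc}\Xt_j,\qquad V_2=\sum_{j\in\Wc}\gamma_j\Xt_j
\]
to the two destinations. Since $\Xt_1$ is conditionally independent of $V_d$, we have $h(\Yt_d\mid X)\ge h(V_d+Z\mid X)$. By the triangle inequality in $L^2$, the signal in $\Yt_d$ has average power at most $(\sum_j|\gt_{dj}|)^2$. Combining \eqref{eq:fano} with the maximum entropy bound on $h(\Yt_d)$ gives
\[
R_n\le\Cg\Bigl(\bigl(\textstyle\sum_j|\gt_{dj}|\bigr)^2\Bigr)-\Lambda(V_d).
\]
The sum of the gains is $N\beta$ for $d=1$ and at most $2N\kappa\beta$ for $d=2$. Thus, whenever $R_n\ge\log\beta$,
\begin{equation}
\Lambda(V_1)\le\log N+\half,\qquad
\Lambda(V_2)\le\log(N\kappa)+\tfrac32 .
\label{eq:budget}
\end{equation}

\subsection{The Weak Relays Must Forward Noise}

For $j\in\Wc$, let $O_j=\sqrt N\Xt_j+Z_j'$, and put
\[
\lambda=\sum_{j\in\Wc}\Lambda\bigl(\sqrt N\Xt_j\bigr).
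\]
The next lemma says that the weak relays convey only about $(1/2)\log\lambda$ bits about $X$.

\begin{lemma}
\label{lem:gain}
$\frac1nI(X;O_2,\ldots,O_N)\le\half\log(4\lambda+9)+1$.
\end{lemma}

\begin{proof}
Let $t=\lambda+2$ and $p=1-1/t$, and introduce an auxiliary observation $Y'=2X+Z'/\sqrt t$. We first show that
\begin{equation}
I(X;O_j\mid Y')\le\frac{n}{t-1}\,\Lambda\bigl(\sqrt N\Xt_j\bigr).
\label{eq:sdpi}
\end{equation}
Let $w(o\mid y)$ be the density of $O_j$ given $Y_j=y$. It is positive and bounded. Define the densities
\begin{align*}
P(o\mid x)&=\E\,w(o\mid 2x+Z),\\
Q(o\mid y')&=\E\,w(o\mid y'+\sqrt p\,Z).
\end{align*}
The first is the density of $O_j$ given $X=x$. Since $O_j$ and $Y'$ are conditionally independent given $X$, and relative entropy is nonnegative,
\begin{equation}
I(X;O_j\mid Y')\le\E\log\frac{P(O_j\mid X)}{Q(O_j\mid Y')}.
\label{eq:var}
\end{equation}

Fix $x$ and $o$, and let $f(z)=w(o\mid 2x+z)/P(o\mid x)$. Then $\E f(Z)=1$. In the notation of Lemma~\ref{lem:borell},
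\[
\frac{Q(o\mid 2x+Z'/\sqrt t)}{P(o\mid x)}=\bar f(Z').
\]
By that lemma, and then by Jensen's inequality under the Gaussian measure tilted by $f$,
\begin{align*}
-\E\log\bar f(Z')&\le-\frac1p\log\E\bigl[f(Z)\,f(Z)^{p-1}\bigr]\\
&\le\frac{1-p}{p}\,\E\bigl[f(Z)\log f(Z)\bigr].
\end{align*}
Here $(1-p)/p=1/(t-1)$. The last expectation is the relative entropy between the law of the relay noise $Z_j$ given $(X,O_j)=(x,o)$ and its prior law. Its average over $(x,o)$ is
\[
I(Y_j;O_j\mid X)=I(\Xt_j;O_j\mid X)=n\Lambda\bigl(\sqrt N\Xt_j\bigr).
\]
With \eqref{eq:var}, this proves \eqref{eq:sdpi}.

The $O_j$ are conditionally independent given $(X,Y')$. Therefore
\begin{align*}
I(X;O_2,\ldots,O_N)&\le I(X;Y')+\sum_{j\in\Wc}I(X;O_j\mid Y')\\
&\le n\Cg(4t)+\frac{n\lambda}{t-1},
\end{align*}
which is at most the stated bound.
\end{proof}

We apply the lemma at destination~1. Let $G$ be independent Gaussian noise that raises the noise variance in $\Yt_1$ from $1$ to $u=\beta^2(2-1/N)$. We have $h(\Yt_1)\le h(\Yt_1+G)$ and
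\begin{align*}
h(\Yt_1+G\mid X)-h(\Yt_1\mid X)&=I(G;\Yt_1+G\mid X)\\
&\le\frac n2\log u .
\end{align*}
Hence $I(X;\Yt_1)\le I(X;\Yt_1+G)+n(\log\beta+\half)$.

Let $O_1=\Xt_1+Z_1'$. Jointly with $X$, the vector $(\Yt_1+G)/\beta$ has the same law as $O_1+N^{-1/2}\sum_{j\in\Wc}O_j$. By data processing and conditional independence,
\[
I(X;\Yt_1+G)\le I(X;O_1)+I(X;O_2,\ldots,O_N).
\]
The power constraint gives $I(X;O_1)\le n/2$. From \eqref{eq:fano} and Lemma~\ref{lem:gain}, we conclude that
\begin{equation}
R_n\le\log\beta+\half\log(4\lambda+9)+2 .
\label{eq:gain}
\end{equation}

\subsection{Staggered Gains Expose the Noise}

Let $\mu$ be staggered and let $W=\sum_{j\in\Wc}\mu_j\Xt_j$. In $W$ the weak relays occupy different ranges of amplitude, so their leakages add. To make this precise, apply part~3 of Lemma~\ref{lem:calc} with $V=\mu_j\Xt_j$, $c'=\sqrt N/\mu_j$, and $c=1/(\sqrt N\mu_j)$:
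\begin{multline*}
\Lambda\bigl(\sqrt N\Xt_j\bigr)-\Lambda\bigl(\Xt_j/\sqrt N\bigr)\\
\le\Lambda\Bigl(\frac{\sqrt N}{\mu_j}W\Bigr)-\Lambda\Bigl(\frac{1}{\sqrt N\mu_j}W\Bigr).
\end{multline*}
Because $1/(\sqrt N\mu_j)\ge\sqrt N/\mu_{j+1}$, part~1 shows that the right sides telescope. Their sum over $j\in\Wc$ is at most $\Lambda(\sqrt NW/\mu_2)\le\Lambda(W)$. By \eqref{eq:power},
\[
\sum_{j\in\Wc}\Lambda\bigl(\Xt_j/\sqrt N\bigr)\le N\Cg(1/N)<1.
\]
Thus
\begin{equation}
\lambda\le\Lambda(W)+1 .
\label{eq:stagger}
\end{equation}

Now suppose that $\gamma-\mu$ is $(\rho,\beta)$-aligned, with coefficients $\theta_i$ and sets $\Jc_i$. Then
\[
W=V_2-\sum_{i=1}^\rho\theta_i\sum_{j\in\Jc_i}\Xt_j .
\]
By parts~1 and~3 of Lemma~\ref{lem:calc}, each of the $\rho$ subtracted terms has leakage at most $\Lambda(V_1)$. Assume $R_n\ge\log\beta$, and put $\tau=\log\kappa+(\rho+1)\log(2N)$. Part~2 and \eqref{eq:budget} give
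\begin{align*}
\Lambda(W)&\le\log(N\kappa)+\tfrac32+\rho\bigl(\log N+\half\bigr)+\half\log(\rho+1)\\
&\le\tau+1 .
\end{align*}
By \eqref{eq:stagger}, $\lambda\le\tau+2$. Since $\tau\ge4$, we have $4\lambda+9\le16\tau$, and \eqref{eq:gain} becomes
\[
R_n\le\log\beta+\half\log\tau+4.
\]
This also holds trivially when $R_n<\log\beta$. Letting $n\to\infty$ proves the upper bound.

\begin{proposition}
\label{prop:upper}
Suppose that $\gamma-\mu$ is $(\rho,\beta)$-aligned for some staggered $\mu$. Then the capacity of $\Nc(\beta,\kappa,\gamma)$ satisfies
\[
C\le\log\beta+\half\log\bigl(\log\kappa+(\rho+1)\log(2N)\bigr)+4 .
\]
\end{proposition}

\section{Stable Capacity Approximation}
\label{sec:stable}

Call two networks \emph{$\delta$-close} if they have the same first-hop gains and their second-hop gains satisfy
\[
|\gt_{dj}-\gt'_{dj}|\le\delta\min\{|\gt_{dj}|,|\gt'_{dj}|\}
\]
for all $d$ and $j$. For fixed $N$ and $L$, a real function of the gains is \emph{stable} if its largest change between $\delta$-close networks tends to zero with $\delta$. Informally, a stable function needs the second-hop gains only to finite precision in decibels.

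The cutset bound is stable. Indeed, let $v=\gt_{d\Jc}$ and $v'=\gt'_{d\Jc}$ come from $\delta$-close networks. Given $K$ in \eqref{eq:cutset}, put $K'=(1-\eta)K+\eta I$ with $\eta=\delta\sqrt N/(1+\delta\sqrt N)$. The function $\sigma_K$ is a seminorm bounded by the $\ell_1$ norm, so
\[
\sigma_K(v)\le\sigma_K(v')+\delta\sqrt N\,\|v'\|_2 .
\]
From the definition as a minimum,
\[
\sigma_{K'}^2(v')\ge(1-\eta)\sigma_K^2(v')+\eta\|v'\|_2^2 .
\]
The Cauchy--Schwarz inequality now gives $\sigma_K(v)\le(1+\delta\sqrt N)\sigma_{K'}(v')$. Hence the two cutset bounds differ by at most $\log(1+\delta\sqrt N)$. By Proposition~\ref{prop:lk}, $\Rcs-(1/4)\log N$ is a stable estimate of $C$ with error at most $(1/4)\log N$.

The capacity behaves differently. Let $0<\delta\le1$, $\beta=N^{N-1}/\delta$, and $\mu_j=N^{j-1}$. The networks $\Nc(\beta,1,\beta\one_\Wc)$ and $\Nc(\beta,1,\beta\one_\Wc+\mu)$ are $\delta$-close. By Proposition~\ref{prop:lower}, the first has capacity at least
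\[
\log\beta+\half\log N-3.1.
\]
By Proposition~\ref{prop:upper} with $\rho=1$, the second has capacity at most
\[
\log\beta+\half\log\log(2N)+4.5.
\]
As $\delta\to0$, the values of a stable function on the two networks approach each other. Its worst-case error is therefore at least half the difference of these bounds. Duplicating a destination extends the example to every $L\ge2$, and we arrive at our first theorem.

\begin{theorem}
\label{thm:stable}
Let $N\ge2$ and $L\ge2$. For every $\delta>0$ there are two $\delta$-close networks whose capacities differ by at least
\[
\frac12\log\frac{N}{\log(2N)}-8 .
\]
The infimum $\Delta$ of the worst-case error over all stable estimates of the capacity satisfies
\[
\frac14\log\frac{N}{\log(2N)}-4\le\Delta\le\frac14\log N .
\]
\end{theorem}

\section{Polynomial-Complexity Capacity Approximation}
\label{sec:hard}

An algorithm that reads the gains exactly can tell apart the two networks of the preceding section. We now hide the staggered vector by encrypting it with LWE, in such a way that the encryption itself is aligned.

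\subsection{The Instances}

Fix $\alpha\in(0,1)$, let $r$ be large, and recall that $\ell=\lceil r^\alpha\rceil$ and $q=2^\ell$. Set
\begin{align*}
N&=\lceil r^{1+2\alpha}\rceil, & w&=\lceil\log N\rceil,\\
b&=\lfloor(\ell-1)/w\rfloor, & B&=\lceil(N-1)/b\rceil,\\
\beta&=q^{B+1}, & \nu&=\lceil\log(r^2+2)\rceil,\\
\rho&=1+r\ell+4B\nu, & \kappa&=N^{\rho+1}.
\end{align*}
For large $r$ we have $b\ge1$ and $r^2+1\le q$.

Divide the weak relays, in order, into $B$ groups of at most $b$ relays, numbered $i\in[0:B-1]$. Put $m_{ij}=2^{wk}$ if $j$ is the $k$th relay of group $i$, and $m_{ij}=0$ if $j$ is not in group $i$. Then $0\le m_{ij}<q$. The vector $\mu$ with entries
\[
\mu_j=\sum_{i=0}^{B-1}q^im_{ij}
\]
is staggered, since its first entry and the ratios of consecutive entries are all at least $2^w\ge N$.

Let $y=(y_{ij})$ be an array indexed by $i\in[0:B-1]$ and $j\in\Wc$, with entries in $[0:q-1]$. Associate with it the network $\Nc_y=\Nc(\beta,\kappa,\gamma)$, where
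\[
\gamma_j=\beta+\sum_{i=0}^{B-1}q^iy_{ij}\in[\beta,2\beta].
\]
All gains of $\Nc_y$ are positive integers of $O(N\log N)$ bits, and they can be computed from $y$ in time polynomial in $r$.

For $\xi\in\{0,1\}$, let $\mathcal{D}_\xi$ be the law of the array
\begin{equation}
y_{ij}=\bigl(\langle a_j,s_i\rangle+e_{ij}+\xi m_{ij}\bigr)\bmod q .
\label{eq:lwe}
\end{equation}
Here the $a_j$ and $s_i$ are uniform in $\mathbb{Z}_q^r$ and $e_{ij}\sim\chi$, all independent.

\begin{lemma}
\label{lem:enc}
For every outcome of \eqref{eq:lwe}, the vector $\gamma-\xi\mu$ is $(\rho,\beta)$-aligned.
\end{lemma}

\begin{proof}
Write the $t$th coordinate of $a_j$ in binary as $\sum_{u=0}^{\ell-1}2^ua_{jtu}$ with $a_{jtu}\in\{0,1\}$. Put $\theta_{itu}=(2^us_{it})\bmod q$, where $s_{it}$ is the $t$th coordinate of $s_i$. Over the integers,
\[
y_{ij}=\sum_{t,u}a_{jtu}\theta_{itu}+e_{ij}+\xi m_{ij}-qk_{ij}
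\]
for some integer $k_{ij}$. The first three terms add up to a number strictly between $-q$ and $(r\ell+2)q$. Hence $|k_{ij}|\le r\ell+1\le r^2+1$. Multiplying by $q^i$ and summing over $i$ gives
\begin{align*}
\gamma_j-\xi\mu_j={}&\beta+\sum_{t,u}a_{jtu}\sum_iq^i\theta_{itu}\\
&+\sum_iq^ie_{ij}-\sum_iq^{i+1}k_{ij}.
\end{align*}

We read each part as a vector indexed by $j$. The constant $\beta$ is one term of the form in \eqref{eq:aligned}. The next sum consists of $r\ell$ such terms, with sets $\{j:a_{jtu}=1\}$ and coefficients below $q^B$. By Example~\ref{ex:binary}, each of the $2B$ vectors $(e_{ij})_j$ and $(k_{ij})_j$ is $(2\nu,q)$-aligned. They are multiplied by at most $q^B$, so the resulting coefficients are at most $\beta$. The total number of terms is $1+r\ell+4B\nu=\rho$.
\end{proof}

\subsection{The Reduction}

By Lemma~\ref{lem:enc}, Proposition~\ref{prop:lower} applies to $\Nc_y$ when $y\sim\mathcal{D}_0$, and Proposition~\ref{prop:upper} applies when $y\sim\mathcal{D}_1$. We have $B=O(r^{1+\alpha}\log r)$ and $\rho=O(r^{1+\alpha}\log^2r)$, so that
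\[
\log\kappa+(\rho+1)\log(2N)=O(r^{1+\alpha}\log^3r).
\]
Consequently, with probability one,
\begin{align*}
C&\ge\log\beta+\tfrac{1+2\alpha}{2}\log r-O(1) &&\text{under }\mathcal{D}_0,\\
C&\le\log\beta+\tfrac{1+\alpha}{2}\log r+O(\log\log r) &&\text{under }\mathcal{D}_1 .
\end{align*}
These bounds are separated by
\begin{equation}
\frac{\alpha}{2(1+2\alpha)}\log N-O(\log\log N).
\label{eq:sep}
\end{equation}

Under $\mathrm{LWE}(\alpha)$, no efficient algorithm distinguishes $\mathcal{D}_0$ from $\mathcal{D}_1$. To see this, replace the rows of $(\langle a_j,s_i\rangle+e_{ij}\bmod q)$ by uniform rows, one at a time. Given LWE challenge pairs for one row, the other rows can be generated from the same $a_j$ with fresh secrets. Each of the $B$ replacements therefore changes the acceptance probability of an efficient algorithm only negligibly. A uniform array stays uniform when $\xi m_{ij}$ is added modulo $q$. Thus both $\mathcal{D}_0$ and $\mathcal{D}_1$ are indistinguishable from uniform, and hence from each other.

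Now suppose that an efficient algorithm estimates $C$ within $c\log N+O(1)$ with probability at least $2/3$, where $c<\alpha/(4(1+2\alpha))$. For large $r$, its error is less than half of \eqref{eq:sep} by a margin of order $\log r$. Run it on $\Nc_y$, and accept if its output exceeds
\[
\log\beta+\frac{2+3\alpha}{4}\log r,
\]
with the threshold computed to within one bit. This test accepts with probability at least $2/3$ under $\mathcal{D}_0$ and at most $1/3$ under $\mathcal{D}_1$, which is a contradiction. We have proved our main result.

\begin{theorem}
\label{thm:main}
Let $0<\alpha<1$, assume $\mathrm{LWE}(\alpha)$, and let
\[
c<\frac{\alpha}{4(1+2\alpha)} .
\]
Then no probabilistic polynomial-time algorithm, given the gains of a Gaussian two-hop relay network with $N$ relays, outputs with probability at least $2/3$ a number within $c\log N+O(1)$ of its capacity. This holds even for $L=2$ and positive integer gains of $O(N\log N)$ bits. If $\mathrm{LWE}(\alpha)$ holds for all $\alpha<1$, the conclusion holds for every $c<1/12$.
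\end{theorem}

We record three consequences of the theorem and its proof.
\begin{enumerate}
\item An upper or lower bound that is always within $2c\log N$ of $C$ yields, after a shift, an estimate with error $c\log N$. Hence no converse and no achievable rate that can be evaluated in polynomial time has a uniform gap of $o(\log N)$, however it is derived.
\item The hard networks are nearly symmetric. All weak relays have the same gain from the source and the same gain to destination~1. Their gains to destination~2 agree to relative precision $1/q$.
\item The difficulty does not lie in finding good relay operations. In the instances of high capacity, the weak relays only forward the signs of their observations. What is hard is to decide whether this, or anything else, achieves the higher rate.
\end{enumerate}

\section{Concluding Remarks}

For the Gaussian two-hop relay network with $N$ relays and $L\ge2$ destinations, the attainable error in estimating the capacity is now known as follows.
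\begin{enumerate}
\item With $O(LN)$ operations, an error of $(1/2)\log N$ is attainable \cite{LK}.
\item In polynomial time, an error of $\Omega(\log N)$ is unavoidable under LWE (Theorem~\ref{thm:main}).
\item For stable estimates of any complexity, the least error is $(1/4)\log N-O(\log\log N)$ (Theorem~\ref{thm:stable}, with the upper bound from \cite{LK}).
\end{enumerate}
The order $\log N$ is thus the right one for both notions of a usable approximation.

Several questions remain. Theorem~\ref{thm:main} is conditional, and its constant $1/12$ does not match the constants of the known estimates. Our networks have gains exponential in $N$, so the results do not exclude better approximations at moderate signal-to-noise ratios. Finally, both constructions need two destinations. With one destination, the relays can equalize their second-hop gains by rescaling, and the arithmetic of these gains plays no role. Whether the capacity of every diamond network can be approximated within a constant is not settled here.

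\end{document}
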